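\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\lf}{in}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
For arbitrary ordinary differential operators $P,B$ with polynomial coefficients we find all $s,t$ such that $u\in\cS'(\R)$ and $Pu\in Q^s$ imply $Bu\in Q^t$, where $Q^s$ is the Shubin--Sobolev scale. This is a sharp quantitative form of the global regularity theorem of Nicola and Rodino, with no hypothesis on the roots of the symbol. For a globally regular operator of order $m\geq2$ the solution can be less regular than the datum, but by at most $(m-2)/6$, and we compute the worst case for each $m$. We also find, for each $m$, the optimal power of $|x|$ in a lower bound for the imaginary parts of the roots of the Weyl symbol which forces global regularity.
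\end{abstract}

\title[Sharp global regularity]{Sharp global regularity for ordinary differential operators with polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of the results}

Solutions of differential equations with polynomial coefficients are naturally measured in spaces which treat decay and smoothness alike. In this paper we determine their exact regularity in the standard scale of such spaces, in dimension one. We consider
\begin{equation}\label{P}
P=\sum_{\alpha+\beta\leq m}a_{\alpha,\beta}x^\beta D^\alpha,\qquad D=-i\,d/dx,\quad a_{\alpha,\beta}\in\C,
\end{equation}
and call $P$ \emph{normalized of order $m$} if $a_{m,0}=1$. This normalization is no restriction, see Remark \ref{normal}.

\begin{definition}
The operator $P$ is \emph{globally regular} if every $u\in\cS'(\R)$ with $Pu\in\cS(\R)$ belongs to $\cS(\R)$.
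\end{definition}

Let $p(x,\xi)=\prod_{j=1}^m(\xi-\xi_j(x))$ be the Weyl symbol of $P$, and let $\lambda_j=\lim\xi_j(x)/x$. Nicola and Rodino \cite[Theorem 1.2]{NR} proved that $P$ is globally regular if and only if
\begin{equation}\label{NR}
|x\Im\xi_j(x)|\to+\infty\quad\text{as }|x|\to+\infty,\qquad j=1,\dots,m,
\end{equation}
provided that, for some $\varepsilon>0$ and all $j\neq k$ with $\lambda_j=\lambda_k\in\R$,
\begin{equation}\label{sep}
|\xi_j-\xi_k|\gtrsim\max\{|\xi_j-\lambda_jx|,\ |\xi_k-\lambda_kx|,\ |x|^{-1+\varepsilon}\}.
\end{equation}
Buzano and Oliaro \cite{BO} removed \eqref{sep} for $m=2$ and recorded the case $m>2$ as an open problem.

These results do not say how much regularity is gained. To measure it we use the spaces $Q^s=(x^2+D^2)^{-s/2}L^2(\R)$ of Shubin \cite{Sh}, whose intersection is $\cS$ and whose union is $\cS'$. Given a second operator $B$, we ask when
\begin{equation}\label{imp}
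u\in\cS'(\R)\ \text{ and }\ Pu\in Q^s\quad\Longrightarrow\quad Bu\in Q^t.
\end{equation}
For $B=1$ the largest gain $t-s$ is $m$ if $P$ is globally elliptic, and it is $0$ if $P$ has constant coefficients and no real roots. The gain can also be negative. We shall see that
\begin{equation}\label{four}
P=(D-x+i)D^3+iD+1
\end{equation}
is globally regular, with gain exactly $-1/3$.

To state the answer, recall that $Pu=0$ has a basis of formal solutions at $+\infty$ with exponential factors $\exp(i\int\eta_j)$, $j=1,\dots,m$. Each $\eta_j$ is a finite linear combination of powers $x^r$ with $r$ rational, $-1<r\leq1$. We call the $\eta_j$ the \emph{formal roots} of $P$. Those at $-\infty$ are defined in the same way, with powers of $|x|$. An \emph{effective symbol} of $P$ is a polynomial in $x,\xi$,
\[
p^\sharp(x,\xi)=\prod_{j=1}^m(\xi-\xi_j^\sharp(x)),\qquad\text{with}\quad\xi_j^\sharp=\eta_j+O(|x|^{-1})\ \text{ as }x\to\pm\infty.
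\]
We write $z=(x,\xi)$, $\langle z\rangle=(1+|z|^2)^{1/2}$, and set
\begin{gather*}
W_P(z)=\prod_{j=1}^m\big(|\xi-\xi_j^\sharp(x)|+\langle x\rangle^{-1}\big),\\
\tau(P,B)=\sup\{t:\ Bu\in Q^t\text{ for all }u\in\cS'\text{ with }Pu\in\cS\}.
\end{gather*}
Up to equivalence, $W_P$ does not depend on the choice of $p^\sharp$. The number $\tau(P,B)$ is $+\infty$ if $P$ is globally regular. In general it is read off from the formal solutions, see \eqref{tau}.

\begin{theorem}\label{main}
Every normalized operator has an effective symbol. If $P$ and $B$ are normalized, then the following hold.
\begin{itemize}
\item[(a)] $P$ is globally regular if and only if the roots $\xi_j^\sharp$ satisfy \eqref{NR}.
\item[(b)] For $s,t\in\R$, the implication \eqref{imp} holds if and only if
\begin{equation}\label{cond}
t<\tau(P,B)\qquad\text{and}\qquad\langle z\rangle^{t-s}W_B(z)\lesssim W_P(z),\quad z\in\R^2.
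\end{equation}
\item[(c)] If $P$ is globally regular and $B=1$, then \eqref{imp} holds if and only if $t\leq s+\gamma(P)$. Here $\gamma(P)$ is the largest $\gamma$ such that $|p^\sharp(z)|\gtrsim|z|^\gamma$ for large $z\in\R^2$.
\end{itemize}
\end{theorem}

Thus the gain $\gamma(P)$ is the \L ojasiewicz exponent of $p^\sharp$ at infinity. Our second result gives its least possible value. Let $L(m)$ be the largest among $0$ and the numbers
\[
k-\frac{k+1}{n},\qquad k,n\text{ positive integers},\quad k(n+1)\leq m.
\]

\begin{theorem}\label{loss}
The minimum of $\gamma(P)$ over the globally regular operators of order $m$ is $-L(m)$. In particular, for every such operator with $m\geq2$,
\[
u\in\cS'(\R)\ \text{ and }\ Pu\in Q^s\quad\Longrightarrow\quad u\in Q^{s-(m-2)/6},
\]
and $(m-2)/6$ cannot be lowered when $4$ divides $m$.
\end{theorem}

For instance $L(m)=0$ for $m\leq3$, and $L(m)=\frac13,\frac12,\frac35,\frac23,1$ for $m=4,\dots,8$. The third result tells what can be decided from the Weyl symbol alone.

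\begin{theorem}\label{weyl}
Let $P$ be normalized of order $m$.
\begin{itemize}
\item[(a)] Suppose that, at each of the ends $\pm\infty$, every root $\xi_j$ satisfies either $|\Im\xi_j|\gtrsim|x|^{-1/3}$ or
\begin{equation}\label{triple}
(1+|x||\xi_j-\xi_k|)(1+|x||\xi_j-\xi_l|)\gtrsim|x^3\xi_j''|
\end{equation}
for all $k,l$ such that $j,k,l$ are distinct. Then {\rm(a)--(c)} of Theorem \ref{main} hold with $p$ in place of $p^\sharp$.
\item[(b)] Let $m\geq6$ and
\[
\sigma_m=\frac{N}{3N-1},\qquad N=\Big\lfloor\frac{m+3}{9}\Big\rfloor.
\]
If $|x|^{\sigma_m}|\Im\xi_j(x)|\to+\infty$ as $|x|\to+\infty$ for all $j$, then $P$ is globally regular. For each $m\geq6$ there is an operator of order $m$ with $|\Im\xi_j|\gtrsim|x|^{-\sigma_m}$ for all $j$ which is not globally regular.
\end{itemize}
\end{theorem}

The hypothesis in (a) follows from \eqref{sep}, so the theorem of \cite{NR} is included. It also holds automatically in the orders not covered by (b); see Remark \ref{compare}.

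Our main contributions are Theorem \ref{main}(b),(c) and the optimal constants $L(m)$ and $\sigma_m$. Part (a) of Theorem \ref{main} comes quickly from the classical formal theory, whose use in questions of hypoellipticity goes back to Kannai \cite{Ka}. The scheme of microlocalizing and passing to first order factors is that of \cite{NR}. Condition \eqref{cond} is modelled on H\"ormander's comparison of operators with constant coefficients \cite[Chapter X]{H2}. The idea of matching formal solutions with the branches of a plane curve modulo $O(1/x)$ is due to Kontsevich \cite{Ko}, who obtains the curve by reduction modulo primes; see also \cite{KE,PS}. For the existence of $p^\sharp$ we only add a short construction in characteristic zero.

Section 2 reduces the problem to weighted estimates on a half-line, and Section 3 contains the algebra. The three theorems are proved in Sections 4, 5 and 6, and Section 7 collects examples. We mostly argue at $+\infty$, since the reflection $z\mapsto-z$ exchanges the two ends.

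\section{Microlocal reduction}

Let $\Gamma^s$ be the class of symbols with $|\partial^\alpha a(z)|\lesssim\langle z\rangle^{s-|\alpha|}$ for all $\alpha$. The corresponding operators and their adjoints map $Q^t$ into $Q^{t-s}$. We use the standard calculus of these operators \cite{Sh} and the global wave front set \cite{H1}. A point $z_0\neq0$ is outside $WF(u)$ if $a(x,D)u\in\cS$ for some $a\in\Gamma^0$ which is elliptic in a cone around $z_0$.

We call $u\in\cS'$ \emph{horizontal} if $(0,\pm1)\notin WF(u)$. Operators of the form \eqref{P} preserve this property. For an interval $I$, let $\cH^s(I)$ be the Fr\'echet space of smooth functions with
\[
\langle x\rangle^{s-l}D^lu\in L^2(I)\qquad\text{for all }l\geq0.
\]

\begin{lemma}\label{hor}
For horizontal $u$, the conditions $u\in Q^s$, $u\in\cH^s(\R)$ and $\langle x\rangle^su\in L^2$ are equivalent.
\end{lemma}

\begin{proof}
Take $\chi\in\Gamma^0$, supported where $|\xi|\lesssim\langle x\rangle$, and equal to $1$ for large $z$ in a conic neighbourhood of $WF(u)$. Modulo $\cS$ we have $u=\chi(x,D)u=\chi(x,D)^*u$. The symbol of $\langle x\rangle^{s-l}D^l\chi(x,D)$ is in $\Gamma^s$, so the first condition implies the second. The second contains the third. Finally, $\chi(x,D)^*\langle x\rangle^{-s}$ is the adjoint of an operator with symbol in $\Gamma^{-s}$, so the third implies the first.
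\end{proof}

\begin{lemma}\label{split}
Let $P$ be normalized of order $m$ and $u\in\cS'$. If $Pu\in\cS$, then $u$ is horizontal. If $Pu\in Q^s$, then $u$ is horizontal modulo $Q^{s+m}$.
\end{lemma}

\begin{proof}
The operator $P$ is elliptic in a cone around the axis $x=0$. Let $\psi\in\Gamma^0$ be supported in this cone and equal to $1$ for large $z$ in a smaller one. A microlocal parametrix gives $\psi(x,D)u=a(x,D)Pu$ modulo $\cS$, with $a\in\Gamma^{-m}$. The difference $u-\psi(x,D)u$ is horizontal.
\end{proof}

\begin{lemma}\label{test}
Let $\theta$ be a finite real linear combination of powers $x^r$, $r\leq1$, and let $a\in\R$. Let $\varphi$ be smooth, with $\varphi=0$ for $x\leq1$ and $\varphi=1$ for $x\geq2$. Then $u=\varphi(x)x^{-a}\exp(i\int_1^x\theta)$ is horizontal.
\end{lemma}

\begin{proof}
Take a real $\psi$ as above, supported in $|\xi|\geq C\langle x\rangle$ with $C$ large. The Fourier transform of $\psi(x,D)^*u$ is $\int e^{-ix\xi}\psi(x,\xi)u(x)\,dx$. On the support of the integrand $|\theta(x)-\xi|\geq|\xi|/2$, and the derivatives of $\theta$ are bounded. Repeated integration by parts shows that the integral is in $\cS$.
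\end{proof}

\section{Factorization and the effective symbol}

Let $K_n=\C((x^{-1/n}))$, and let $K=\bigcup_nK_n$ be the algebraically closed field of formal Puiseux series. We write $\deg\eta$ for the largest exponent in $\eta\in K$, with $\deg0=-\infty$. Real and imaginary parts are taken coefficientwise. We put
\[
\nu(\eta)=\max\{\deg\Im\eta,-1\},\qquad\eta\equiv\tilde\eta\iff\deg(\eta-\tilde\eta)\leq-1.
\]
Galois conjugation multiplies the coefficients by roots of unity, and so preserves degrees. A series with exactly $h$ conjugates over $K_n$ belongs to $K_{nh}$.

Let $\cD=K[D]$. Given $\theta\in K$ and a rational $\rho\geq-1$, write $B\in\cD$ as $\sum b_l(D-\theta)^l$ and set
\[
d_{\theta,\rho}(B)=\max_l\,(\deg b_l+l\rho),\qquad d_\theta=d_{\theta,-1}.
\]
For $\rho>-1$ and $B\neq0$ the \emph{leading form} of $B$ at $(\theta,\rho)$ is the polynomial $\lf_{\theta,\rho}B=\sum\beta_lT^l$, where $\beta_l$ is the coefficient of $x^{d_{\theta,\rho}(B)-l\rho}$ in $b_l$. The same definitions apply in $K[\xi]$.

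The commutator $[D-\theta,b]=Db$ has degree at most $\deg b-1<\deg b+\rho$. Hence $d_{\theta,\rho}$ is additive and $\lf_{\theta,\rho}$ is multiplicative on products. By continuity in $\rho$, $d_\theta$ is additive too. For example, from $D^n-\theta^n=\sum_{j=0}^{n-1}D^j(D-\theta)\theta^{n-1-j}$ we get, for $-1<\rho<\deg\theta$,
\begin{equation}\label{power}
D^n-\theta^n=n\theta^{n-1}(D-\theta)+\text{terms with smaller }d_{\theta,\rho}.
\end{equation}

We use the Hukuhara--Turrittin--Levelt theorem \cite[Section 3.1]{PuS} in the following form. \emph{A $\cD$-module $M$ of finite dimension over $K$ is uniquely a direct sum of submodules $M_\eta$, where the $\eta$ are distinct finite linear combinations of powers with exponents $>-1$, and $M_\eta$ has a basis whose complex span is invariant under $x(D-\eta)$.} We call such a basis \emph{normal}. For monic $P\in\cD$, the formal roots are the $\eta$ which occur in $M=\cD/\cD P$, each repeated $\dim M_\eta$ times.

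\begin{lemma}\label{fact}
Let $P\in\cD$ be monic, with formal roots $\eta_1,\dots,\eta_m$ listed in any order. Then $P=(D-\tilde\eta_m)\cdots(D-\tilde\eta_1)$ with $\tilde\eta_j\equiv\eta_j$. Consequently
\begin{equation}\label{d}
d_{\theta,\rho}(P)=\sum_j\max\{\deg(\eta_j-\theta),\rho\}.
\end{equation}
The zeros of $\lf_{\theta,\rho}P$, with multiplicity, are the coefficients of $x^\rho$ in those $\eta_j-\theta$ which have degree $\leq\rho$.
\end{lemma}

\begin{proof}
Triangularize $x(D-\eta)$ in a normal basis of each $M_\eta$. This gives a flag of submodules $M=M^0\supset\dots\supset M^m=0$ such that $M^{j-1}/M^j$ has a generator $v$ with $Dv=(\eta_j+c_j/x)v$. We have $M^j=\cD R_j/\cD P$ with $R_j$ monic of order $j$, and $R_j=(D-\tilde\eta_j)R_{j-1}$. Replacing the generator $v$ by $bv$ adds $Db/b\equiv0$ to $\eta_j+c_j/x$. Hence $\tilde\eta_j\equiv\eta_j$. The other assertions are clear for $m=1$ and follow by multiplication.
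\end{proof}

The last two assertions also hold for a monic polynomial in $K[\xi]$ and its roots. They show that the leading forms determine the roots modulo $\equiv$, and that the formal roots of a product are those of its factors. If $P$ is normalized, then $d_{0,1}(P)=m$, so $\deg\eta_j\leq1$.

\begin{proposition}\label{eff}
Every normalized operator has an effective symbol, of total degree equal to its order.
\end{proposition}

\begin{proof}
Let $V=\C[x][D]/\C[x][D]P$, a free $\C[x]$-module of rank $m$. Let $M=K_n\otimes V$, with $n$ such that the formal roots and the normal bases are defined over $K_n$. Let $\Lambda$ be the linear map equal to multiplication by $\eta$ on $M_\eta$. The automorphism $g:x^{1/n}\mapsto e^{2\pi i/n}x^{1/n}$ acts on $M$, fixes $V$ and commutes with $D$. By uniqueness $gM_\eta=M_{g\eta}$, so $g$ commutes with $\Lambda$.

Let $\cL$ be the lattice spanned over $\C[[x^{-1/n}]]$ by the normal bases and their images under the powers of $g$. It is invariant under $g$ and under $x(D-\Lambda)$, and it is the direct sum of the $\cL\cap M_\eta$. For $v\in M\setminus\{0\}$, let $\deg v$ be the least $w\in\frac1n\Z$ with $v\in x^w\cL$. Then
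\begin{equation}\label{lower}
(D-\Lambda)v\in x^{\deg v-1}\cL.
\end{equation}

We choose a reduced basis, as in the usual proof of the Birkhoff--Grothendieck theorem. For a basis $e_1,\dots,e_m$ of $V$ put $w_j=\deg e_j$. The sum $\sum w_j$ is at least the degree of the determinant of the $e_j$ in a basis of $\cL$, and this degree is independent of the $e_j$. So we may take $\sum w_j$ minimal.

We claim that the $x^{-w_j}e_j$ form a basis of $\cL$. Otherwise there is a nontrivial relation $\sum c_jx^{-w_j}e_j\in x^{-1/n}\cL$ with $c_j\in\C$. Since the $x^{-w_j}e_j$ are eigenvectors of $g$, we may assume that the $w_j$ involved are congruent modulo $\Z$. Let $w_k$ be the largest of them. Replacing $e_k$ by $\sum c_jx^{w_k-w_j}e_j$ gives a basis of $V$ with a smaller sum, a contradiction.

Let $\Phi$ be the $K_n$-linear map with $\Phi e_j=De_j$, and put
\[
p^\sharp(x,\xi)=\det(\xi-\Phi).
\]
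This is a polynomial, because $De_j\in V$. By \eqref{lower} and the claim, $(\Phi-\Lambda)\cL\subset x^{-1}\cL$. In a basis of $\cL$ which diagonalizes $\Lambda$, the matrix of $\Phi$ is therefore $\operatorname{diag}(\eta_j)$ plus a matrix with entries of degree $\leq-1$. Expanding the determinant, we see that $p^\sharp$ and $\prod(\xi-\eta_j)$ have the same leading forms for all $\theta$ and all $\rho>-1$. Hence $\xi_j^\sharp\equiv\eta_j$, and $p^\sharp$ has total degree $m$.

To treat $-\infty$, let $\iota$ be the automorphism $x^r\mapsto e^{i\pi r}x^r$ of $K$. It extends to $\cD$ by $D\mapsto-D$ and to $K[\xi]$ by $\xi\mapsto-\xi$, and it takes $P$ and $p^\sharp$ to their reflections. These have roots $-\iota\eta_j$ and $-\iota\xi_j^\sharp$, which are again congruent.
\end{proof}

\section{Proof of the main result (Theorem \ref{main})}

\subsection{Estimates on a half-line}
Write $\cH^s=\cH^s([1,\infty))$ and
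\[
\cT=\bigcup_s\cH^s\Big/\bigcap_s\cH^s.
\]
We keep the notation $\cH^s$ for the image of $\cH^s$ in $\cT$. By Borel summation, each $b\in K$ is the termwise differentiable asymptotic expansion of a smooth function, unique modulo $\bigcap\cH^s$. Hence $\cT$ is a $\cD$-module, with $b\cH^s\subset\cH^{s-\deg b}$ and $D\cH^s\subset\cH^{s-1}$. All kernels below are taken in $\cT$.

\begin{lemma}\label{first}
Let $\eta\in K$, $\deg\eta\leq1$ and $\nu=\nu(\eta)$. Fix a Borel sum of $\eta$ and put $E=\exp(i\int_1^x\eta)$.
\begin{itemize}
\item[(a)] The kernel of $D-\eta$ is zero if $\nu>-1$, and is $\C E\neq0$ if $\nu=-1$.
\item[(b)] For every $s$ with at most one exception, $u\in\cT$ and $(D-\eta)u\in\cH^s$ imply $u\in\cH^{s+\nu}+\ker(D-\eta)$.
\item[(c)] $D-\eta$ has a right inverse on $\bigcup\cH^s$ which maps each $\cH^s$ continuously into some $\cH^{s'}$.
\end{itemize}
\end{lemma}

\begin{proof}
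The solutions of $(D-\eta)u=f$ are $G_cf+\C E$, where $G_cf(x)=iE(x)\int_c^xf/E$. Since $\nu\leq1$, differentiation of the equation shows that $f\in\cH^s$ and $x^{s+\nu}u\in L^2$ imply $u\in\cH^{s+\nu}$, with continuous bounds.

Let $\nu>-1$. Then $|\Im\eta|\asymp x^\nu$ for large $x$, so $E$ either decays or grows faster than any power. Take $c=1$ in the first case and $c=\infty$ in the second. On the domain of integration,
\[
|E(x)/E(y)|\lesssim\exp(-\delta|x^{1+\nu}-y^{1+\nu}|)
\]
for some $\delta>0$. Young's inequality in the variable $x^{1+\nu}$ gives $\|x^{s+\nu}G_cf\|_{L^2}\lesssim\|x^sf\|_{L^2}$ for every $s$. All assertions follow in this case.

Let $\nu=-1$. Then $|E|\asymp x^a$ for some $a\in\R$. Hardy's inequality gives $\|x^{s-1}G_cf\|_{L^2}\lesssim\|x^sf\|_{L^2}$, with $c=1$ if $s+a<1/2$ and $c=\infty$ if $s+a>1/2$. This proves (a) and (b). For (c) we take $G_1$.
\end{proof}

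Let now $P\in\cD$ be monic, with formal roots of degree $\leq1$. We call a pair $(B,\gamma)\in\cD\times\R$ \emph{admissible for $P$} if
\begin{equation}\label{adm}
d_\theta(B)+\gamma\leq d_\theta(P)\qquad\text{for all real }\theta\in K\text{ with }\deg\theta\leq1.
\end{equation}
The same inequality then holds for $d_{\theta,\rho}$ with $-1\leq\rho\leq1$. Indeed, by \eqref{d}, $d_{\theta,\rho}$ and $d_{\theta+cx^\rho}$ agree on $P$ and on $B$ for all but finitely many $c\in\R$.

The next proposition is the main step. Its proof is a noncommutative partial fraction expansion of $BP^{-1}$, in which the pole nearest to the real axis is removed first.

\begin{proposition}\label{key}
For all $s$ outside a finite set depending on $P$, and every $f\in\cH^s$, there is a solution $u\in\cT$ of $Pu=f$ such that $Bu\in\cH^{s+\gamma}$ for every admissible pair $(B,\gamma)$.
\end{proposition}

\begin{proof}
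We argue by induction on the order. If $P=1$, then $d_{0,1}(B)\leq-\gamma$, so $B\cH^s\subset\cH^{s+\gamma}$.

In general, by Lemma \ref{fact}, we can write $P=P_1(D-\eta)$ with $\nu:=\nu(\eta)=\min_j\nu(\eta_j)$. Let $k\geq1$ be the number of formal roots with $\deg(\eta_j-\eta)\leq\nu$. Let $R$ be the product, in any order, of the factors $D-\eta_j$ for the other roots. For real $\theta$ we have $d_\theta(D-\eta_j)\geq\nu(\eta_j)\geq\nu$. Therefore
\begin{equation}\label{R}
d_\theta(R)+k\nu\leq d_\theta(P),\qquad d_\theta(R)+(k-1)\nu\leq d_\theta(P_1).
\end{equation}
Let $r\in K$ be the remainder of $R$ on right division by $D-\eta$. For $\rho$ slightly larger than $\nu$, the form $\lf_{\eta,\rho}R$ is a nonzero constant. Hence $r\neq0$ and
\begin{equation}\label{r}
\deg r=d_{\eta,\nu}(R)=d_{\eta,\nu}(P)-k\nu.
\end{equation}

Put $\zeta=\eta+(Dr)/r$. Then $\zeta\equiv\eta$ and $(D-\zeta)r=r(D-\eta)$. It follows that
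\[
(D-\zeta)R=R_1(D-\eta),\qquad\ker(D-\zeta)=r\ker(D-\eta)=R\ker(D-\eta),
\]
for some $R_1$ with $d_\theta(R_1)=d_\theta(R)$. By \eqref{R}, the pair $(R_1,(k-1)\nu)$ is admissible for $P_1$.

Let $u_1$ be the solution of $P_1u_1=f$ given by induction, and solve $(D-\eta)u=u_1$. Then $(D-\zeta)Ru=R_1u_1\in\cH^{s+(k-1)\nu}$. We exclude at most one more value of $s$ and apply Lemma \ref{first}(b). After changing $u$ by an element of $\ker(D-\eta)$, we obtain
\begin{equation}\label{Ru}
Ru\in\cH^{s+k\nu}.
\end{equation}

Now let $(B,\gamma)$ be admissible, and let $b$ be the remainder of $B$ on right division by $D-\eta$. By \eqref{d} we have $d_{\eta,\nu}=d_{\Re\eta,\nu}$, so
\[
\deg b\leq d_{\eta,\nu}(B)\leq d_{\eta,\nu}(P)-\gamma.
\]
With \eqref{r}, this shows that $c=b/r$ has degree at most $k\nu-\gamma$. By the choice of $c$,
\[
B=cR+B_1(D-\eta)
\]
for some $B_1\in\cD$. By \eqref{R}, the pair $(cR,\gamma)$ is admissible for $P$, and hence so is $(B-cR,\gamma)$. By additivity of $d_\theta$, the pair $(B_1,\gamma)$ is admissible for $P_1$. Thus $B_1u_1\in\cH^{s+\gamma}$ by induction, and $cRu\in\cH^{s+\gamma}$ by \eqref{Ru}. Their sum is $Bu$.
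\end{proof}

\subsection{The homogeneous equation}
Let $P$ be normalized. The elements of $\ker P$ are the images of $1$ under the $\cD$-linear maps $\cD/\cD P\to\cT$. On $M_\eta$ such a map is given by the column $F$ of the images of a normal basis, subject to $x(D-\eta)F=JF$ with a constant matrix $J$. This equation reads $(D-\eta)x^{-iJ}F=0$. By Lemma \ref{first}(a), $F=0$ if $\eta$ is not real. If $\eta$ is real, then $F=e^{i\int\eta}x^{iJ}c$ with an arbitrary constant vector $c$. So $\ker P$ is the finite-dimensional space spanned by the formal solutions which belong to real formal roots.

If $u\in\cS'$ and $Pu\in\cS$, then $u$ is smooth and defines an element of $\ker P$, by Lemmas \ref{hor} and \ref{split}. Conversely, every element of $\ker P$ arises in this way, by cutting off a representative. Hence $P$ is globally regular if and only if it has no real formal root at either end. Since $\xi_j^\sharp\equiv\eta_j$, this proves (a).

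Let $v\in\ker P$ and $Bv\neq0$. Then $Bv$ is a series of terms $c\,x^\lambda(\log x)^ke^{i\int\eta}$ with $\eta$ real. Let $\omega=\ord Bv$ be the largest $\Re\lambda$ which occurs. For some $k$,
\[
Bv=x^\omega(\log x)^k\Big(\sum_jc_je^{i\phi_j}+o(1)\Big),
\]
where $c_j\neq0$ and the $\phi_j$ are finitely many real phases with $\deg(\phi_j'-\phi_l')\geq-1$ for $j\neq l$. The integrals $\int_1^Xe^{i(\phi_j-\phi_l)}dx/x$ are then bounded in $X$. Hence $x^{-\omega-1/2}Bv\notin L^2$, and $Bv\in\cH^t$ exactly when $t<-\omega-1/2$. Therefore
\begin{equation}\label{tau}
\tau(P,B)=-\tfrac12-\max_v\,\ord Bv,
\end{equation}
where $v$ runs over the kernels at both ends and $\ord0=-\infty$. Moreover, the supremum which defines $\tau(P,B)$ is not attained.

\subsection{Sufficient condition}
Assume \eqref{cond}, put $\gamma=t-s$, and let $\mu$ be the order of $B$. On a curve $\xi=\theta(x)$, with $\theta$ a convergent real series of degree $\leq1$, formula \eqref{d} gives
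\begin{equation}\label{curve}
\langle z\rangle\asymp x,\qquad W_P\asymp x^{d_\theta(P)},\qquad W_B\asymp x^{d_\theta(B)}.
\end{equation}
Since $d_\theta$ depends only on $\theta$ modulo $\equiv$, the pair $(B,\gamma)$ is admissible.

Taking $x=0$ in \eqref{cond} gives $\gamma\leq m-\mu$, so $BQ^{s+m}\subset Q^t$. By Lemma \ref{split} we may thus assume that $u$ is horizontal. By Lemma \ref{hor} it remains to show that
\[
u\in\cT\ \text{ and }\ Pu\in\cH^s\quad\Longrightarrow\quad x^tBu\in L^2(1,\infty).
\]

Choose $\varepsilon>0$ such that $t+\varepsilon<\tau(P,B)$ and $s\pm\varepsilon$ are not exceptional in Proposition \ref{key}. Factor $P$ and compose the right inverses from Lemma \ref{first}(c). This gives an operator $G$ with $PGf=f$ in $\cT$. For $f\in\cH^{s\pm\varepsilon}$, the function $Gf$ differs from the solution in Proposition \ref{key} by an element of $\ker P$. Since $B\ker P\subset\cH^{t+\varepsilon}$, we get $BGf\in\cH^{t\pm\varepsilon}$. By the closed graph theorem there is $l_0$ such that
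\[
\|x^{t\pm\varepsilon}BGf\|_{L^2}\lesssim\sum_{l\leq l_0}\|x^{s\pm\varepsilon-l}D^lf\|_{L^2}.
\]

Now write $f=Pu\in\cH^s$ as $\sum f_j$ by a smooth dyadic partition of unity, with $f_j$ supported where $x\asymp2^j$. The series converges in $\cH^s$, and the numbers $a_j=\sum_{l\leq l_0}\|x^{s-l}D^lf_j\|_{L^2}$ are square summable. The two estimates above give
\[
\|x^tBGf_j\|_{L^2(2^h,2^{h+1})}\lesssim2^{-\varepsilon|j-h|}a_j.
\]
By Young's inequality for sequences, $x^tBGf\in L^2$. Since $u-Gf\in\ker P$, also $x^tBu\in L^2$.

\subsection{Necessary condition}
Assume \eqref{imp}. Then $t<\tau(P,B)$, because the supremum is not attained.

The function $W_B/W_P$ is positive, continuous and semialgebraic. By the Tarski--Seidenberg theorem and Puiseux expansion \cite[Appendix A]{H2}, its maximum on $|z|=R$ is $\asymp R^{-\gamma_0}$ for some rational $\gamma_0$, and it is attained along a semialgebraic curve. If $x/\xi\to0$ along this curve, then $\gamma_0=m-\mu$, and we may replace the curve by a generic ray. So, after a reflection if necessary, the curve is a graph as in \eqref{curve}, and
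\[
\gamma_0=d_\theta(P)-d_\theta(B).
\]
We may truncate $\theta$ to a finite sum. We have to show that $t-s\leq\gamma_0$.

Take $u$ as in Lemma \ref{test} and write $B=\sum b_l(D-\theta)^l$. For $x\geq2$,
\[
Bu=\sum_l i^l\,a(a+1)\cdots(a+l-1)\,b_l\,x^{-l}\,u.
\]
The coefficient of $x^{d_\theta(B)}u$ is a nonzero polynomial in $a$. Thus $|Bu|\asymp x^{d_\theta(B)-a}$ for all but finitely many $a$. Likewise $|Pu|\lesssim x^{d_\theta(P)-a}$. If $t-s>\gamma_0$, we can choose such an $a$ with
\[
s+d_\theta(P)+\tfrac12<a<t+d_\theta(B)+\tfrac12.
\]
Then $Pu\in Q^s$ and $Bu\notin Q^t$ by Lemma \ref{hor}, a contradiction. This proves (b).

Finally, if $P$ is globally regular, then $\tau(P,1)=+\infty$, and $W_P\asymp|p^\sharp|$ for large $z$ by (a). So (c) follows from (b). \qed

\section{The largest loss (Theorem \ref{loss})}

The second assertion of the theorem follows from the first, since
\[
\frac{k(n+1)-2}{6}-\Big(k-\frac{k+1}{n}\Big)=\frac{(n-3)(k(n-2)-2)}{6n}\geq0,
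\]
with equality for $n=3$. By Section 4, $\gamma(P)$ is the minimum of $d_\theta(P)$ over real $\theta$ of degree $\leq1$ and over both ends.

\subsection{Lower bound}
Let $P$ be globally regular. Then $\deg\Im\xi_j^\sharp>-1$ for all $j$, so $d_\theta(P)=\deg p^\sharp(x,\theta)$ for real $\theta$. We show that this number is at least $-L(m)$. After a real substitution $\xi\mapsto\xi+\lambda x+c_0$, we may assume that $\theta$ contains neither $x^1$ nor $x^0$.

We compare $\theta$ with a line or a parabola $\xi=\theta_0(x)$. If $\deg\theta\neq1/2$, set
\[
q=1,\qquad\theta_0=0,\qquad(y,w)=(x,\xi).
\]
If $\deg\theta=1/2$, let $c_1,c_2$ be the coefficients of $x^{1/2},x^{-1/2}$ in $\theta$, and set
\[
q=2,\qquad\theta_0=c_1(x+2c_2/c_1)^{1/2},\qquad(y,w)=(\xi,\ \xi^2-c_1^2x-2c_1c_2).
\]
In both cases $(y,w)$ are polynomial coordinates, so $p^\sharp=\sum c_{jl}y^jw^l$, and $w=0$ on $\xi=\theta_0$. The real series $\theta_0$ is not a root of $p^\sharp$. Hence some $c_{j0}$ is nonzero, and $\deg p^\sharp(x,\theta_0)\geq0$. This settles the case $\theta\equiv\theta_0$.

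Otherwise $\theta=\theta_0+cx^\rho+\dots$, with $c\neq0$, $-1<\rho<1/q$ and $q\rho\notin\Z$. Write
\[
q(\rho+1)-1=a/n
\]
in lowest terms, so that $n\geq2$ and $a\neq0$. On $\xi=\theta_0+Tx^\rho$ we have $y\sim\alpha x^{1/q}$ and $w\sim\beta Tx^{a/(qn)}$, with constants $\alpha,\beta\neq0$. Therefore
\[
F:=q\,d_{\theta_0,\rho}(p^\sharp)=\max\{j+la/n:\ c_{jl}\neq0\}\geq0,
\]
and $h=\lf_{\theta_0,\rho}p^\sharp$ is the sum of $c_{jl}\alpha^j\beta^lT^l$ over the maximizing pairs $(j,l)$.

Let $k$ be the multiplicity of $c$ as a zero of $h$. It is the number of roots with $\deg(\xi_j^\sharp-\theta)<\rho$. If $k=0$, then $d_\theta(P)=F/q\geq0$. Let $k\geq1$. These $k$ roots are permuted by conjugation over $K_{qn}$, so each of them lies in $K_{qnk'}$ for some $k'\leq k$. For each of them, therefore,
\[
\deg(\xi_j^\sharp-\theta)\geq\deg\Im\xi_j^\sharp\geq-1+\frac1{qnk}.
\]
Comparing $d_\theta$ with $d_{\theta,\rho}=d_{\theta_0,\rho}$ by means of \eqref{d}, we obtain
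\begin{equation}\label{low}
q\,d_\theta(P)\geq F-k\Big(1+\frac an\Big)+\frac1n.
\end{equation}

The exponents in $h$ are congruent modulo $n$, so $h$ has degree $l\geq nk$. Let $(j,l)$ be the corresponding maximizing pair. There are $l$ roots of the form $\theta_0+O(x^\rho)$. If $q=2$, conjugation gives $l$ further roots of the form $-\theta_0+O(x^\rho)$. Hence $m\geq qnk$. We distinguish three cases.

\emph{Case $a<0$.} Here $j=F+l|a|/n\geq k$. If $q=1$, then $m\geq j+l\geq k(n+1)$. If $q=2$, then $m\geq2nk\geq k(n+1)$. By \eqref{low},
\[
q\,d_\theta(P)\geq-k+\frac{k+1}n\geq-L(m).
\]

\emph{Case $a=1$.} Here $F\geq l/n\geq k$. The values $(q,n)=(1,2)$ would give $\deg\theta=1/2$, which is excluded when $q=1$. So $m\geq3k$, and \eqref{low} gives
\[
q\,d_\theta(P)\geq-\frac{k-1}{n}\geq-\Big(k-\frac{k+1}2\Big)\geq-L(m).
\]

\emph{Case $a\geq2$.} Here $F\geq ka\geq k(1+a/n)$, so $d_\theta(P)>0$.

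In every case $d_\theta(P)\geq-L(m)$.

\subsection{Sharpness}
If $L(m)=0$, take $P=(D+i)^m$. Otherwise let $k,n$ realize the maximum in the definition of $L(m)$. Then $l=k(n-1)-1$ is positive and $L(m)=l/n$. Put
\begin{equation}\label{extremal}
A=(D-x+i)D^n+1,\qquad P=(D+i)^{m-k(n+1)}(A^k+cD^l),
\end{equation}
where $c\neq0$ and $(\arg c)/\pi$ is irrational.

Let $\theta=\omega x^{-1/n}$ with $\omega^n=1$, and let $\rho=-1+1/(kn)$, so that $\rho<-1/n$. Write $A=-x(D^n-\theta^n)+(D+i)D^n$ and apply \eqref{power}. We find $d_{\theta,\rho}(A)=\rho+1/n$ and $\lf_{\theta,\rho}A=-nT/\omega$. Since $k(\rho+1/n)=-l/n$,
\[
d_{\theta,\rho}(A^k+cD^l)=-l/n,\qquad\lf_{\theta,\rho}(A^k+cD^l)=(-nT/\omega)^k+c\,\omega^l.
\]
As $\omega$ varies, this accounts for $kn$ formal roots $\omega x^{-1/n}+Tx^\rho+\dots$, each with $T\neq0$ and $(\arg T)/\pi$ irrational.

At $(x-i,-1/2)$ the operator $A$ has degree $n-1/2$ and leading form $T$. Since $k(n-1/2)>l$, there are $k$ further formal roots $x-i+o(1)$. The remaining ones equal $-i$. None of these roots is real, and neither are their images under $-\iota$. So $P$ is globally regular. For $\theta=x^{-1/n}$ we have $\gamma(P)\leq d_\theta(P)\leq d_{\theta,\rho}(P)=-L(m)$. \qed

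\section{The Weyl symbol (Theorem \ref{weyl})}

\begin{lemma}\label{comp}
Let $\theta\in K$ and $\rho>-1$. Let $\delta_1\leq\dots\leq\delta_m$ be the numbers $\max\{\deg(\xi_j-\theta),\rho\}$.
\begin{itemize}
\item[(a)] If $m\leq2$ or $\delta_1+\delta_2+\delta_3>\deg\theta''$, then $\lf_{\theta,\rho}P=\lf_{\theta,\rho}p$.
\item[(b)] If $\theta''$ has leading term $\kappa x^{3\rho}$, then $\lf_{\theta,\rho}P=\exp(-\frac{\kappa}{24}\partial_T^3)\lf_{\theta,\rho}p$.
\end{itemize}
\end{lemma}

\begin{proof}
If $P=\sum b_l(D-\theta)^l$ and $\phi'=\theta$, then $e^{-i\phi}Pe^{i\phi}=\sum b_lD^l$. This conjugation multiplies the kernel at $(x+y/2,x-y/2)$ by $e^{-i(\phi(x+y/2)-\phi(x-y/2))}$. By Taylor's formula in $y$, the Weyl symbol of $\sum b_lD^l$ is the finite sum
\begin{equation}\label{conj}
\exp\Big(\sum_{k\geq1}\frac{(-1)^k\theta^{(2k)}}{4^k(2k+1)!}\,\partial_\xi^{2k+1}\Big)p(x,\xi+\theta).
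\end{equation}
This is an algebraic identity, so it holds for formal $\theta$. Passing to the standard symbol adds derivatives $(\partial_x\partial_\xi)^j$, which lower $d_{0,\rho}$ by at least $j(1+\rho)$. Hence $\lf_{\theta,\rho}P$ is the leading form of \eqref{conj} at $(0,\rho)$.

Consider a term of \eqref{conj} with $h\geq1$ factors $\theta^{(2k)}$ and $n\geq3h$ derivatives in $\xi$. Its coefficient has degree at most $h\deg\theta''-(n-3h)$. The derivatives remove $n$ factors from $p$, and so lower the degree by at least
\[
\delta_1+\dots+\delta_n\geq h(\delta_1+\delta_2+\delta_3)+(n-3h)\rho.
\]
The degree of this term is thus at most
\[
d_{\theta,\rho}(p)-h(\delta_1+\delta_2+\delta_3-\deg\theta'')-(n-3h)(1+\rho).
\]
In case (a) all such terms are negligible. In case (b) only those with $n=3h$ can contribute, and they give the stated exponential.
\end{proof}

\subsection{Proof of (a)}
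If $\deg\theta\leq1$, then $\deg\theta''<-1$, so Lemma \ref{comp}(a) applies with $\rho=-1/3$. Hence each class modulo $o(x^{-1/3})$ contains as many roots of $p$ as of $p^\sharp$.

If $\xi_j$ satisfies \eqref{triple}, the lemma applies with $\theta=\xi_j$ and every $\rho>-1$. Indeed, for $m\geq3$ we have $\delta_1=\rho$ and $\delta_2+\delta_3\geq1+\deg\theta''$. So the class of $\xi_j$ modulo $\equiv$ contains as many roots of $p$ as of $p^\sharp$.

We match the roots in these smaller classes first, and then the others. For every $j$ we obtain either $\xi_j^\sharp-\xi_j=O(x^{-1})$ or $\xi_j^\sharp-\xi_j=o(|\Im\xi_j|)$. Therefore $\nu(\xi_j^\sharp)=\nu(\xi_j)$, and
\[
|\xi-\xi_j^\sharp|+\langle x\rangle^{-1}\asymp|\xi-\xi_j|+\langle x\rangle^{-1}
\]
uniformly for real $\xi$. This proves (a).

\subsection{Sufficiency in (b)}
Put $\sigma=\sigma_m$ and $n_0=3N-1$. Then $3\sigma=1+1/n_0$ and $3n_0\leq m\leq3n_0+8$. Assume that $\nu_j:=\deg\Im\xi_j>-\sigma$ for all $j$, and suppose that $P$ has a real formal root $\theta$. Order the roots of $p$ so that $\delta_j=\deg(\xi_j-\theta)$ is nondecreasing. Note that $\delta_j\geq\nu_j>-\sigma$.

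At $(\theta,-\sigma)$ the leading form of $p$ is constant, while that of $P$ vanishes at $0$. By Lemma \ref{comp}(a), $\theta''\neq0$ and
\begin{equation}\label{three}
-3\sigma<\delta_1+\delta_2+\delta_3\leq r-2,
\end{equation}
where $r<1$ is the largest exponent in $\theta$ other than $0$ and $1$. Hence $r>1-1/n_0$, and the denominator $n$ of $r$ exceeds $n_0$.

By \eqref{three} we also have $\delta_3<r$. Let $k\geq3$ be the number of roots with $\delta_j<r$. Conjugation multiplies their common coefficient of $x^r$ by all $n$th roots of unity, so $nk\leq m\leq3n_0+8$. It follows that $n\in\{3N,3N+1\}$. Moreover $k=3$, except that $k=4$ is possible when $n=3$. Since $1-r<1/n_0\leq2/n$, we have $r=1-1/n$. Put
\[
\rho=\frac{r-2}3=-\frac{n+1}{3n}.
\]

We claim that $\nu_j\geq\rho$ for $j\leq k$. These $k$ roots are permuted by conjugation over $K_n$, so $n\nu_j$ has denominator at most $k$. If $\nu_j<\rho$, then $-n\nu_j$ lies in the open interval $((n+1)/3,\,n\sigma)$. For $n=3N$ this interval is contained in $(N+\frac13,N+\frac12)$, which contains no fraction with denominator $\leq4$. For $n=3N+1$ it is contained in $(N+\frac23,N+1)$, which contains no fraction with denominator $\leq3$. The claim follows, and \eqref{three} now gives $\delta_1=\delta_2=\delta_3=\rho$.

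Let $\theta_0$ be the part of $\theta$ with exponents $>\rho$. Then $\theta_0\in K_n$, since otherwise a conjugate of $\theta_0$ over $K_n$ would give $k\geq6$. The form $h=\lf_{\theta_0,\rho}p$ has degree $3$ or $4$, and by the claim it has no real zero. Its exponents are congruent modulo $3$, because $n\rho$ has denominator $3$. Hence $h=a(T^3-c)$ with $c\notin\R$.

By Lemma \ref{comp}(b), $\lf_{\theta_0,\rho}P=a(T^3-c-\kappa/4)$ with $\kappa$ real, and this has no real zero. But the coefficient of $x^\rho$ in $\theta$ is a real zero, by Lemma \ref{fact}. So there is no real formal root, and $P$ is globally regular.

\subsection{Sharpness in (b)}
Let $n=3N-1$, $l=N-1$ and $r=1-1/n$, so that $3\sigma=2-r$. Put
\[
A=D^n-x^{n-1},\qquad P=(D+i)^{m-3n}(A+ix^{2l}D^l)A^2.
\]
By \eqref{power}, $x^r$ is a formal root of $A$. So $P$ is not globally regular.

The reflected operator has the same form up to signs, with $A=D^n+x^{n-1}$. We treat both together, taking $\theta=\omega x^r$ with $\omega^n=\pm1$ accordingly. At $(\theta,-\sigma)$ the operators $A$ and $x^{2l}D^l$ have the same degree, namely $(n-1)r-\sigma=2l+lr$. Their leading forms are $n\omega^{n-1}T$ and $\omega^l$. By Lemma \ref{comp}(b), the leading form of $p$ is a nonzero multiple of
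\[
T^3+i\beta T^2+\kappa/4,\qquad\beta=\pm\omega^{l+1-n}/n,\quad\kappa=\omega r(r-1).
\]
For each $\omega$ this gives three roots $\omega x^r+Tx^{-\sigma}+\dots$ of $p$. If $\omega$ is not real, their imaginary parts have degree $r$. If $\omega$ is real, then $\beta$ and $\kappa$ are real and nonzero, so $T$ is not real and the imaginary parts have degree $-\sigma$. The other $m-3n$ roots are $\mp i+o(1)$, by the first step in the proof of (a). Thus $|\Im\xi_j|\gtrsim|x|^{-\sigma}$ for all $j$. \qed

\section{Examples and remarks}

\begin{remark}\label{normal}
Let $P,B$ be any nonzero operators of the form \eqref{P}. As in \cite[Remark 5.1]{NR}, conjugate them by $e^{i\lambda D^2/2}$, which replaces $x$ by $x+\lambda D$. For generic real $\lambda$ both become constant multiples of normalized operators. The conjugation preserves $\cS$, $\cS'$ and every $Q^s$. Hence Theorem \ref{main} decides \eqref{imp} for all nonzero $P,B$, and Theorem \ref{loss} holds with $m$ the total degree of the symbol.
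\end{remark}

\begin{remark}\label{compare}
Assume \eqref{sep}. If $\lambda_j\notin\R$, then $|\Im\xi_j|\asymp|x|$. If $\lambda_j\in\R$, then $|\xi_j-\xi_k|\gtrsim|\xi_j-\lambda_jx|\gtrsim|x^2\xi_j''|$ for all $k\neq j$, which gives \eqref{triple}. So Theorem \ref{weyl}(a) applies. For the globally regular operators of \cite{NR}, the exact gain is therefore the \L ojasiewicz exponent of the Weyl symbol.

If \eqref{triple} fails, then $r=2+\deg\xi_j''$ is a non-integer exponent of $\xi_j$, and two other roots equal $\xi_j+o(|x|^r)$. Conjugation gives three more roots, so $m\geq6$. This explains the range in Theorem \ref{weyl}(b).
\end{remark}

\begin{remark}
The gain of a globally regular operator can be computed without $p^\sharp$. Given a real $\theta$, let $\eta_k$ be a formal root for which $\deg(\theta-\eta_k)$ is least. Then $\deg(\Re\eta_k-\eta_j)\leq\deg(\theta-\eta_j)$ for all $j$. Hence
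\[
\gamma(P)=\min_k\sum_{j=1}^m\deg(\Re\eta_k-\eta_j),
\]
where the minimum is also taken over the two ends. For example, the operator $D^2+iD-x^2$ considered in \cite{BO} has formal roots $\pm x-i/2$ and gain $1$.
\end{remark}

\begin{example}[{\bf Negative gain}]
The operator \eqref{four} is \eqref{extremal} with $k=1$, $n=3$ and $c=i$. By the computation made there, its formal roots are $x-i$ and $\zeta+\frac i3\zeta^2$, where $\zeta^3=1/x$. None of them is real at either end, and the last formula gives $\gamma(P)=-1/3$. So $P$ is globally regular, although $u\in\cS'$ and $Pu\in L^2$ do not imply $u\in L^2$. By Theorem \ref{loss} there is no such operator of lower order.
\end{example}

\begin{example}[{\bf The Airy operator}]
Let $P=D^2-x$ and $B=1$. The formal roots $\pm x^{1/2}$ at $+\infty$ are real, and the formal solutions have amplitude $x^{-1/4}$. The minimum of $d_\theta(P)$ is $-1/2$. So \eqref{imp} holds exactly when $t\leq s-1/2$ and $t<-1/4$. Neither condition in \eqref{cond} can therefore be omitted.
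\end{example}

\begin{example}[{\bf A Weyl symbol vanishing on a parabola}]
Let $A=D^2-x$ and $a=\xi^2-x$. The Weyl symbols of $A^2$ and $A^3$ are $a^2$ and $a^3-\frac12$. Hence $P=A^3+iA^2+\frac12$ has Weyl symbol $a^2(a+i)$, which has real roots for all $x>0$. On the other hand, $P$ is a product of three factors $A-c_j$ with $c_j\notin\R$. So it is globally regular, with $p^\sharp=a^3+ia^2+\frac12$ and $\gamma(P)=0$. Thus the sufficient condition in Theorem \ref{weyl}(b) is not necessary, and in general $p$ cannot replace $p^\sharp$ in Theorem \ref{main}.
\end{example}

\end{document}
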